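\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[K-contact but not semi-regular Sasakian]{A short construction of a K-contact Smale--Barden manifold without semi-regular Sasakian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ca\~nas, Mu\~noz, Rojo and Viruel proved that some compact simply connected $5$-manifold has a semi-regular K-contact structure but no semi-regular Sasakian one. We give a short proof in two steps: (a) a single symplectic sum yields a $4$-manifold whose second homology is spanned by twelve disjoint symplectic surfaces of positive genus with simply connected complement; (b) a count of the sections of one line bundle shows that disjoint smooth curves on a complex surface with $b_1=0$ have total genus at most $g^2$, if one of them has genus $g$ and positive self-intersection.
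\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

When a geometric structure is obtained from a weaker one by imposing integrability, one wants to know whether the two live on the same manifolds. The classical instance compares K\"ahler with symplectic manifolds. Its odd-dimensional counterpart compares Sasakian with K-contact manifolds, and is a main theme of the book of Boyer and Galicki \cite{BG}.

A \emph{K-contact structure} on a closed manifold $M$ is a contact form $\eta$ together with a complex structure on $\ker\eta$ that is compatible with $d\eta$ and invariant under the Reeb flow. It is \emph{Sasakian} if the induced almost complex structure on the cone $M\x\RR_+$ is integrable. It is \emph{quasi-regular} if the Reeb orbits are the fibers of a Seifert bundle $M\to X$. The base is then a cyclic symplectic orbifold, which is K\"ahler in the Sasakian case. For $\dim M=5$, the structure is \emph{semi-regular} if moreover the space $X$ is a topological manifold. The isotropy locus is then a union of smooth connected surfaces $D_i$, each with a multiplicity $m_i>1$, and two of them can meet only if their multiplicities are coprime. If the structure is also Sasakian, then $X$ is a smooth complex surface and the $D_i$ are smooth complex curves. See \cite[Theorem 7.1.3]{BG} and \cite[Propositions 2 and 10]{MRT} for these facts.

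Simply connected K-contact manifolds with no Sasakian structure were found in dimensions $\geq 9$ by Hajduk and Tralle \cite{HT}, and in dimension $7$ by Mu\~noz and Tralle \cite{MT}. For closed simply connected $5$-manifolds, known as \emph{Smale--Barden manifolds}, the question was posed in \cite[Open Problem 10.2.1]{BG}. The work on it rests on Koll\'ar's computation of the homology of a Seifert bundle.

\begin{theorem}[{\cite{Kollar}, see \cite[Theorem 16]{MRT}}]\label{thm:kollar}
Let $M\to X$ be a Seifert bundle over a closed oriented cyclic $4$-orbifold whose underlying space is a manifold. Let $D_i$ be the isotropy surfaces, of genus $g_i$ and multiplicity $m_i$, and put $m=\lcm(m_i)$. The group $H_1(M,\ZZ)$ vanishes exactly when
\begin{enumerate}
\item $H_1(X,\ZZ)=0$,
\item the restriction $H^2(X,\ZZ)\to\bigoplus_i H^2(D_i,\ZZ/m_i)$ is onto, and
\item the integral class $m\,c_1(M/X)$ is primitive.
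\end{enumerate}
In that case $H_2(M,\ZZ)\cong\ZZ^{b_2(X)-1}\oplus\bigoplus_i(\ZZ/m_i)^{2g_i}$.
\end{theorem}

Mu\~noz, Rojo and Tralle \cite{MRT} saw how to use this. Given $b_2(X)$ disjoint surfaces of positive genus, take distinct powers of one prime as multiplicities. Then $H_2(M,\ZZ)$ records both the genera and the disjointness, so it is enough to find a pattern that exists symplectically but not holomorphically. They obtained in this way a $5$-manifold with $H_1(M,\ZZ)=0$ that is semi-regular K-contact but not semi-regular Sasakian. Ca\~nas, Mu\~noz, Rojo and Viruel then found a simply connected example.

\begin{theorem}[\cite{CMRV}]\label{thm:main}
Some Smale--Barden manifold has a semi-regular K-contact structure and has no semi-regular Sasakian structure.
\end{theorem}

Later Mu\~noz \cite{Mu} solved the problem of Boyer and Galicki with a K-contact Smale--Barden manifold that has no Sasakian structure at all, and Mu\~noz and Rojo \cite{MR} made the construction effective. Those arguments are much more involved, and the K-contact structures they produce are not semi-regular, since the base has singular points. We consider only semi-regular structures here.

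The purpose of this note is to give a short proof of Theorem \ref{thm:main}. We keep the strategy of \cite{MRT} and the genera $1,\ldots,1,3$ of \cite{CMRV}, but we use no result of \cite{CMRV}. The symplectic half is the following.

\begin{theorem}\label{thm:X}
There is a closed symplectic $4$-manifold $X$ with disjoint connected symplectic surfaces $D_1,\ldots,D_{12}$, of genera $1,\ldots,1,3$, such that their classes form a basis of $H_2(X,\ZZ)$, and both $X$ and $X-\bigcup D_i$ are simply connected.
\end{theorem}

\begin{corollary}\label{cor:K}
For each prime $p$ there is a Smale--Barden manifold $M$ with a semi-regular K-contact structure and with
\begin{equation}\label{eqn:H2}
H_2(M,\ZZ)\cong\ZZ^{11}\oplus\bigoplus_{i=1}^{11}(\ZZ/p^i)^2\oplus(\ZZ/p^{12})^6 .
\end{equation}
\end{corollary}

In \cite[Sections 2--4]{CMRV} the surfaces are written down as cut-off sections in a plumbing, moved into $\CP^2$ by a neighbourhood theorem, and separated by blowing up, after controlling all their mutual intersections. We start instead from parallel tori in $T^2\x S^2$, which are disjoint from the outset, and perform one symplectic sum with $\CP^2$. Smoothing a node, blowing up and summing along a plane cubic are operations from Gompf's paper \cite{Gompf}. Gluing a line to three tori to get a surface of genus $3$ is an idea from \cite{MRT}, and killing meridians by writing them as commutators is also the method of \cite{CMRV}.

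The complex half is an inequality that does not require the curves to span the homology.

\begin{theorem}\label{thm:bound}
Let $S$ be a smooth compact complex surface with $b_1(S)=0$, and let $C_1,\ldots,C_n\subset S$ be disjoint smooth connected curves of genera $g_1,\ldots,g_n$. If $C_1^2>0$, then
$$
g_1+\dots+g_n\leq g_1^2 .
$$
\end{theorem}

\begin{corollary}\label{cor:S}
A closed $5$-manifold $M$ with $H_1(M,\ZZ)=0$ that satisfies \eqref{eqn:H2} has no semi-regular Sasakian structure.
\end{corollary}

The tools for Theorem \ref{thm:bound} are the adjunction sequence and repeated restriction to $C_1$ with Clifford's bound. Both occur in \cite[Section 5]{CMRV}, where the main argument analyses the fixed part and the base points of $|K_S+C_1|$. We apply them to $K_S+C_2+\dots+C_n$, and then no such analysis is needed.

Corollaries \ref{cor:K} and \ref{cor:S} together give Theorem \ref{thm:main}. Section \ref{sec:2} states the two general constructions that we quote. We build $X$ in Section \ref{sec:3}, prove Theorem \ref{thm:X} and Corollary \ref{cor:K} in Section \ref{sec:4}, and prove Theorem \ref{thm:bound} and Corollary \ref{cor:S} in Section \ref{sec:5}.

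\section{Symplectic sums and Seifert bundles}\label{sec:2}

The first construction is the symplectic sum of pairs.

\begin{theorem}[{\cite[Theorem 1.4]{Gompf}, \cite[Lemma 24]{MRT}}]\label{thm:sum}
For $j=1,2$, let $Z_j$ be a closed symplectic $4$-manifold, $F_j\subset Z_j$ a symplectic torus, and $A_j\subset Z_j$ a closed symplectic surface, possibly disconnected, that meets $F_j$ transversely and positively in $d$ points. Assume that $F_1$ and $F_2$ have equal areas and that $F_1^2=-F_2^2$.

Then there are tubular neighbourhoods $N_j$ of $F_j$, meeting $A_j$ in $d$ normal discs, and a gluing $N_1-F_1\cong N_2-F_2$ with the following properties. It turns the punctured normal discs inside out, and matches those in $A_1$ with those in $A_2$. The closed manifold $(Z_1-F_1)\cup(Z_2-F_2)$ has a symplectic form for which $(A_1-F_1)\cup(A_2-F_2)$ is a closed symplectic surface, of self-intersection $A_1^2+A_2^2$.
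\end{theorem}

The second is the orbifold Boothby--Wang construction. We identify homology classes with their Poincar\'e duals.

\begin{proposition}[{\cite[Propositions 7 and 14, Theorem 21]{MRT}, see also \cite[Section 2]{Mu}}]\label{prop:BW}
Let $D_i$ be disjoint closed connected symplectic surfaces in a closed symplectic $4$-manifold $X$, and let $m_i>1$ be integers.
\begin{enumerate}
\item The space $X$ underlies a symplectic cyclic orbifold $X'$ whose isotropy surfaces are the $D_i$, with multiplicities $m_i$.
\item If $n_i$ is an integer prime to $m_i$ for each $i$, then $c=\sum\frac{n_i}{m_i}[D_i]$ is the Chern class of a Seifert bundle $M\to X'$.
\item If $c$ is the class of a symplectic form on $X'$, then $M$ has a K-contact structure whose Reeb orbits are the fibers.
\end{enumerate}
\end{proposition}

\section{A configuration of twelve disjoint symplectic surfaces}\label{sec:3}

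\subsection{A torus of self-intersection $-9$}

Let $T$ be an elliptic curve, and $\Delta=\{|z|<1\}\subset T$ a coordinate disc with centre $o$ and smooth boundary. Write $t$ for the coordinate of $\CP^1=\CC\cup\{\infty\}$. Let $W$ be the blow-up of $T\x\CP^1$ at the eleven points $(o,1),\ldots,(o,11)$, with exceptional curves $E_1,\ldots,E_{11}$. Fix a K\"ahler form on $W$.

Denote by $R$ the proper transform of $\{o\}\x\CP^1$, and by $T_j$ that of $T\x\{j\}$, for $j=0,1,\ldots,14$. Then $R^2=-11$, and the tori $T_j$ are pairwise disjoint. The tori $T_1,\ldots,T_{11}$ have self-intersection $-1$ and miss $R$. Each of $T_0,T_{12},T_{13},T_{14}$ has self-intersection $0$ and meets $R$ transversely in one point.

The curve $T_0\cup R$ has one node, with equation $zt=0$. Take a function $\rho$ that equals $1$ near the node and is supported in $\{|z|,|t|<\frac12\}$, and replace this equation by
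$$
zt=\epsilon\,\rho(z,t),
$$
with $\epsilon>0$ small. The resulting surface $F$ is a smooth complex curve on a fixed neighbourhood of the node, and elsewhere it is $C^1$-close to $T_0\cup R$. So $F$ is symplectic. It is the connected sum of $T_0$ and $R$, hence a torus, and
$$
F^2=(T_0+R)^2=0+2-11=-9.
$$
The surface $A=T_1\cup\dots\cup T_{14}$ meets $F$ transversely and positively in three points, one on each of $T_{12},T_{13},T_{14}$.

\subsection{The sum with the projective plane}

In $\CP^2$ take the cubic $C=\{x^3+y^3+w^3=0\}$ and the line $L=\{w=0\}$. Then $C$ is a torus with $C^2=9$, and $L$ meets it transversely in three points. Scale the Fubini--Study form so that $C$ and $F$ have the same area. Theorem \ref{thm:sum}, applied to $(\CP^2,C,L)$ and $(W,F,A)$, gives a closed symplectic manifold
$$
X=U\cup V,\qquad U=\CP^2-C,\quad V=W-F,
$$
and a symplectic surface $D=(L-C)\cup(A-F)$ in it.

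The surface $D$ has twelve components. Eleven of them are the tori $D_j=T_j$, $1\leq j\leq11$. The last one, $D_{12}$, is the sphere $L$ with the three tori $T_{12},T_{13},T_{14}$ attached by connected sum, so it has genus $3$. Self-intersections add, and so do Euler characteristics, because we glue along tori. Thus
\begin{equation}\label{eqn:numbers}
D_1^2=\dots=D_{11}^2=-1,\qquad D_{12}^2=1,\qquad \chi(X)=3+11=14.
\end{equation}

\section{The K-contact $5$-manifold and its fundamental group}\label{sec:4}

A \emph{meridian} of a connected surface is the boundary of a small transverse disc that misses the other surfaces under consideration. It is unique up to free homotopy and orientation. The next lemma is a case of a classical fact going back to Zariski \cite{Zariski}.

\begin{lemma}\label{lem:cubic}
The group $\pi_1(\CP^2-(C\cup L))$ is cyclic, generated by a meridian of $C$.
\end{lemma}

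\begin{proof}
The space is $\CC^2-f^{-1}(-1)$, where $f=x^3+y^3$. In it, $H=f^{-1}((-\infty,-1))$ is a closed co-oriented real hypersurface. It is connected, since scaling identifies it with $f^{-1}(-1)\x(1,\infty)$. Its complement $\{f\notin(-\infty,-1]\}$ is star-shaped about the origin, since $f$ is homogeneous. Hence every loop based at the origin is a product of loops that cross $H$ once, and any two of these that cross in the same direction are homotopic. A meridian of $C$, joined to the origin in the complement of $H$, is such a loop.
\end{proof}

\begin{proposition}\label{prop:pi1}
Both $X$ and $X-D$ are simply connected.
\end{proposition}

\begin{proof}
By construction $U-D=\CP^2-(C\cup L)$ and $V-D=W-(F\cup A)$. Let $\mu$ be a normal circle in $(U\cap V)-D$. It is a meridian of both $C$ and $F$.

\smallskip
\noindent\emph{Step 1: $\mu$ is contractible in $X-D$.}
Put $T'=T-\Delta$. The part of $W$ over $T'$ is the product $T'\x\CP^1$, and $F\cup A$ meets it in $T'\x\{0,1,\ldots,14\}$. So the loops $\gamma_t=\bd\Delta\x\{t\}$, for real $t<0$, are all freely homotopic in $V-D$. The disc $\Delta\x\{-1\}$ misses $A$ and crosses $F$ once, transversely. Hence these loops are homotopic to $\mu^{\pm1}$.

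For $t<0$ close to $0$, the punctured torus $T'\x\{t\}$ lies in the tubular neighbourhood of $F$, and therefore in $(U\cap V)-D$. Its boundary $\gamma_t$ is thus a commutator in $\pi_1(U-D)$. This group is abelian by Lemma \ref{lem:cubic}, so $\gamma_t$ is contractible.

\smallskip
\noindent\emph{Step 2: $\pi_1(X-D)\cong\pi_1(X)$.}
The map $\pi_1(X-D)\to\pi_1(X)$ is onto, and its kernel is normally generated by the meridians of the $D_j$. By Step 1 and Lemma \ref{lem:cubic}, every loop in $U-D$ is contractible in $X-D$. This takes care of the meridian of $D_{12}$. For $j\leq11$, the sphere $E_j$ meets $F\cup A$ transversely in two points, one on $F$ and one on $D_j$. Removing small discs around them leaves an annulus in $V-D$ that joins a meridian of $D_j$ to a meridian of $F$. So these meridians are contractible too.

\smallskip
\noindent\emph{Step 3: $\pi_1(X)=1$.}
Every loop in $U$ can be pushed off $D$, so it is contractible in $X$. By the Seifert--van Kampen theorem, $\pi_1(X)$ is therefore obtained from $\pi_1(V)$ by killing the loops in $U\cap V$. Killing $\mu$ gives $\pi_1(W)\cong\pi_1(T)$. This group is generated by loops in the punctured torus $T'\x\{t\}\subset U\cap V$ of Step 1, which are killed as well.
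\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
It remains to see that the $[D_i]$ form a basis. By Proposition \ref{prop:pi1} and \eqref{eqn:numbers}, $H_2(X,\ZZ)$ is free of rank $12$. The twelve classes $[D_i]$ have intersection matrix of determinant $-1$, so they generate it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Let $X'$ be the orbifold of Proposition \ref{prop:BW} with $m_i=p^i$. The classes of symplectic forms on $X'$ make up a non-empty open cone in $H^2(X,\RR)$. This cone contains arbitrarily large balls, so it meets the translated lattice $\sum p^{-i}[D_i]+H^2(X,\ZZ)$. It therefore contains a class
$$
c=\sum_{i=1}^{12}\frac{n_i}{p^i}[D_i],\qquad n_i\in\ZZ,\quad p\nmid n_i .
$$
After dividing $c$ by a positive integer, we may assume that $\gcd(n_1,\ldots,n_{12})=1$. Then $p^{12}c=\sum n_ip^{12-i}[D_i]$ is primitive: $p$ does not divide the last coefficient, and no other prime divides all of them.

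Proposition \ref{prop:BW} gives a Seifert bundle $\pi:M\to X'$ with Chern class $c$ and a K-contact structure on $M$, which is semi-regular because $X$ is a manifold. We have just checked condition (3) of Theorem \ref{thm:kollar}, and conditions (1) and (2) follow from Theorem \ref{thm:X}. So $H_1(M,\ZZ)=0$ and \eqref{eqn:H2} holds.

Finally, $\pi^{-1}(X-D)$ is a circle bundle over a simply connected space, so its fundamental group is cyclic. This group maps onto $\pi_1(M)$, because $\pi^{-1}(D)$ is a submanifold of codimension $2$. Hence $\pi_1(M)\cong H_1(M,\ZZ)=0$.
\end{proof}

\section{Non-existence of the configuration on a complex surface}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $B=C_2+\dots+C_n$. We estimate $h^0(K_S+B)$ from both sides.

Since $b_1(S)=0$, we have $H^1(\cO_S)=0$ \cite[Chapter IV]{BPV}, and so $H^1(K_S)=0$ by Serre duality. The adjunction sequence
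$$
0\to\cO_S(K_S)\to\cO_S(K_S+B)\to\bigoplus_{i=2}^n\cO_{C_i}(K_{C_i})\to0
$$
then gives $h^0(K_S+B)\geq g_2+\dots+g_n$.

Now filter $H^0(K_S+B)$ by the order of vanishing along $C_1$. For $k\geq0$, the $k$-th graded piece embeds in the space of sections of $\cO_{C_1}(K_S+B-kC_1)$. As $B\cdot C_1=0$, this line bundle has degree
$$
2g_1-2-(k+1)\,C_1^2 .
$$
Since $C_1^2>0$, these degrees are distinct integers, all at most $2g_1-3$. A line bundle of degree $d$ on $C_1$ has $h^0=0$ if $d<0$, and $h^0\leq\lfloor d/2\rfloor+1$ if $0\leq d\leq2g_1-2$, by Clifford's theorem \cite[p.~107]{ACGH}. Therefore
\[
g_2+\dots+g_n\leq h^0(K_S+B)\leq\sum_{d=0}^{2g_1-3}\left(\lfloor d/2\rfloor+1\right)=g_1^2-g_1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:S}]
Suppose that $M$ has a semi-regular Sasakian structure, with base the smooth complex surface $S$. Theorem \ref{thm:kollar} gives $b_1(S)=0$ and $b_2(S)=12$. We first recover the curves, as in \cite[Corollary 18]{MRT}.

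Let $C_1,\ldots,C_n$ be the isotropy curves whose multiplicity is divisible by $p$. They are disjoint, because curves that meet have coprime multiplicities. By condition (2) of Theorem \ref{thm:kollar}, evaluation on these curves maps $H^2(S,\ZZ)$ onto $(\ZZ/p)^n$. So their classes are linearly independent over $\QQ$, and $n\leq12$. The $p$-primary torsion of $H_2(M,\ZZ)$ is $\bigoplus_{j=1}^n(\ZZ/p^{a_j})^{2g(C_j)}$, where $p^{a_j}$ is the largest power of $p$ dividing the multiplicity of $C_j$. Cyclic summands of twelve different finite orders occur in \eqref{eqn:H2}. Hence $n=12$, each order comes from exactly one curve, and the genera are $1,\ldots,1,3$.

The classes $[C_j]$ thus form an orthogonal basis of $H^2(S,\RR)$. The class of the orbifold K\"ahler form has positive square, so $C_j^2>0$ for some $j$. Theorem \ref{thm:bound} now gives $14\leq g(C_j)^2\leq9$, a contradiction.
\end{proof}

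This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
Suppose that $S$ is a compact K\"ahler surface with $b_1(S)=0$, and that $H_2(S,\QQ)$ is spanned by disjoint smooth curves of positive genus, the largest genus being $g$. One of the curves has positive self-intersection, so Theorem \ref{thm:bound} gives
$$
b_2(S)\leq g^2-g+1 .
$$
This implies the bound $b_2\leq2g^2-4g+3$, proved in \cite{CMRV} when all the curves but one are elliptic. It also implies the bound $b_2\leq2g+3$ of \cite[Theorem 32]{MRT}, where $g\leq3$.
\end{remark}

\end{document}
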